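\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Hcal{\mathcal{H}}
\def\Kcal{\mathcal{K}}
\def\Lcal{\mathcal{L}}
\def\Qcal{\mathcal{Q}}
\def\Tcal{\mathcal{T}}
\def\Vcal{\mathcal{V}}
\def\Ebb{\mathbb{E}}
\def\Pbb{\mathbb{P}}
\def\Rbb{\mathbb{R}}
\def\Ssf{\mathsf{S}}
\def\dirac{\boldsymbol{\delta}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\fix}{fix}
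\let\epsilon\varepsilon
\let\phi\varphi

\title{Exact moduli of continuity for the damped stochastic wave equation on p.c.f.\ fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambly and Yang showed that the damped stochastic wave equation with additive noise on a p.c.f.\ fractal of spectral dimension $d_s$ has a solution which is H\"older continuous of every order below $\frac12$ in space and below $\delta=1-\frac{d_s}{2}$ in time. We allow a nonlinear drift and non-degenerate multiplicative noise, show that these exponents are exact at all positive times and all unclamped points simultaneously, and find the exact moduli of continuity. The spatial and joint moduli are of L\'evy's type. The temporal modulus at a point is given by a spectral formula, and need not be of L\'evy's type. On the Sierpinski gasket it is $h^\delta\sqrt{\log\log(1/h)}$ at the vertices, whereas $h^\delta\sqrt{\log(1/h)}$ is exact on a residual set and too large almost everywhere. On gaskets of high dimension every regular modulus between these two extremes occurs.
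\end{abstract}

\section{Introduction}

In this paper we determine how rough a finitely ramified fractal drum becomes when it is shaken by white noise. There are two natural ways to observe the drum. One can look at its whole profile at a single instant, or one can follow a single point over an interval of time. The first observation turns out to obey the same law on all the fractals that we consider. The second depends on which frequencies can be heard at the chosen point, and it can vary from one point to another.

On the real line the solution of $\partial_t^2u=\partial_x^2u+\xi$, with $\xi$ a space-time white noise, can be expressed through a Brownian sheet \cite{Wal86}. It has L\'evy's modulus of continuity $\sqrt{h\log(1/h)}$ in each variable. The logarithm appears because a unit interval contains polynomially many increments of length $h$ which are nearly independent.

A post-critically finite (p.c.f.) self-similar set with a regular harmonic structure carries a Laplacian whose spectral dimension $d_s$ is less than two \cite{Kig01}. Its spectrum can be very different from that of an interval. On the Sierpinski gasket the eigenvalues have high multiplicities and many eigenfunctions are supported in small cells \cite{FS92,BK97}. These localised eigenfunctions give rise to pure point spectrum on unbounded fractals \cite{Tep98,Sab00}, although a singular continuous component may also be present \cite{Qui09}. A localised mode stays where it is excited, so the increments of the solution at a given point can remain strongly correlated for a long time.

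The damped stochastic wave equation on p.c.f.\ fractals was introduced by Hambly and Yang \cite{HY20}, following their work on the heat equation \cite{HY18}. For additive noise they constructed a continuous solution which is H\"older continuous of every order less than $\frac12$ in the resistance metric and less than $1-\frac{d_s}2$ in time. Ehnes \cite{Ehn19} proved H\"older continuity for multiplicative noise on Cantor-like sets; for recent parabolic results see \cite{BCCK26}. We know of no earlier lower bounds or exact moduli for stochastic wave equations on fractals. In Euclidean space exact moduli have been found for linear wave equations and related models \cite{LX19,CL25,CLX26} and for nonlinear parabolic equations \cite{HL25}. The usual tool is local nondeterminism, and Lee and Zhang \cite{LZ26} have shown that a bound on the correlation of distant increments is enough to give a modulus of L\'evy's type. We will see that this conclusion is false for the motion of almost every point of the gasket.

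The paper is arranged as follows. The next subsection gives the setting and the main results. In Section \ref{sec:exist} we solve the equation and separate off the rough part of the solution, and in Section \ref{sec:compare} we compare that part with a Gaussian field. Section \ref{sec:moduli} treats the spatial and joint moduli and the pointwise exponents. Section \ref{sec:temporal} gives the formula for the temporal modulus, and in Section \ref{sec:gasket} we analyse this formula on Sierpinski gaskets.

\subsection{Description of the problem}

Our setting is that of \cite{HY20}. Let $(F,(\psi_i)_{i=1}^M)$ be a connected p.c.f.\ self-similar set with boundary $F^0$ and with a regular harmonic structure whose weights are $r_i\in(0,1)$. For a word $w=w_1\ldots w_n$ write $|w|=n$, $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n}$ and $r_w=r_{w_1}\cdots r_{w_n}$. The sets $F_w=\psi_w(F)$ are the \textit{cells}, and the points of the sets $F^n=\bigcup_{|w|=n}\psi_w(F^0)$ are the \textit{vertices}. Define $d_H\geq1$ by $\sum_ir_i^{d_H}=1$, and let $\mu$ be the self-similar probability measure with $\mu(F_w)=r_w^{d_H}$. Then $d_s=2d_H/(d_H+1)$, and we put
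\[
\delta=1-\frac{d_s}{2}=\frac1{d_H+1}\in\Big(0,\frac12\Big].
\]

Let $\Hcal=L^2(F,\mu)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $(\Ecal,\Dcal)$ be the Dirichlet form of the harmonic structure, write $\Ecal(g)=\Ecal(g,g)$, and let $R$ be the resistance metric, so that $|g(x)-g(y)|^2\leq R(x,y)\Ecal(g)$. A boundary condition is a set $b\subseteq F^0$. The points of $F^0\setminus b$ are clamped, and all other points of $F$ are called \textit{free}. The restriction of $\Ecal$ to $\Dcal_b=\{g\in\Dcal:g|_{F^0\setminus b}=0\}$ has generator $\Delta_b$. Let $(\phi_k)_{k\geq1}$ be an orthonormal basis of eigenfunctions of $-\Delta_b$, with eigenvalues $\lambda_k\uparrow\infty$.

Let $W$ be a cylindrical Wiener process on $\Hcal$. We consider the SPDE
\begin{equation}\label{SWE}
\begin{split}
du(t)&=\dot u(t)\,dt,\\
d\dot u(t)&=\big(-2\beta\dot u(t)+\Delta_bu(t)+f(u(t))\big)dt+\sigma(u(t))\,dW(t),\\
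u(0)&=u_0\in\Dcal_b,\qquad \dot u(0)=u_1\in\Hcal.
\end{split}
\end{equation}
Throughout, $\beta\geq0$, the initial data are deterministic, $f,\sigma:\Rbb\to\Rbb$ are Lipschitz, and $\inf|\sigma|>0$. The last assumption is used only for lower bounds. Solutions are understood in the mild sense, see Definition \ref{def:sol}. The equation of \cite{HY20} is the case $f=0$, $\sigma=1$, $u_0=u_1=0$. Let
\[
\rho((t,x),(s,y))=|t-s|^\delta+R(x,y)^{1/2},\qquad \ell(h)=h^\delta\sqrt{\log\log(1/h)}.
\]
We write $\asymp$ when a ratio is bounded above and below by positive constants. In almost sure statements these constants may be random.

\begin{thm}[Space-time moduli]\label{thm:A}
The SPDE \eqref{SWE} has a unique solution $u$. Almost surely the following hold.
\begin{enumerate}
\item For every $T$, $|u(p)-u(p')|=O(\epsilon\sqrt{\log(1/\epsilon)})$ as $\epsilon\downarrow0$, uniformly over $p,p'\in[0,T]\times F$ with $\rho(p,p')\leq\epsilon$.
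\item For every $t>0$ and every cell $F_v$, as $h\downarrow0$,
\begin{align*}
\sup_{x,y\in F_v,\ R(x,y)\leq h}|u(t,x)-u(t,y)|&\asymp\sqrt{h\log(1/h)},\\
\sup_{x\in F_v}|u(t+h,x)-u(t,x)|&\asymp h^\delta\sqrt{\log(1/h)}.
\end{align*}
\item For every $t>0$ and every free $x$,
\[
\limsup_{y\to x}\frac{|u(t,y)-u(t,x)|}{R(x,y)^{1/2}}>0,\qquad
\limsup_{h\downarrow0}\frac{|u(t+h,x)-u(t,x)|}{h^\delta}>0.
\]
\end{enumerate}
Moreover, for each fixed $t>0$ and free $x$, almost surely
\begin{equation}\label{LIL}
0<\limsup_{h\downarrow0}\frac{|u(t+h,x)-u(t,x)|}{\ell(h)}<\infty.
\end{equation}
\end{thm}

It remains to describe the path $u(\cdot,x)$ for a fixed $x$.

\begin{defn}
For a compact interval $J\subseteq[0,\infty)$ of positive length let
\[
m_J(x,h)=\sup\{|u(t,x)-u(s,x)|:s,t\in J,\ |t-s|\leq h\}.
\]
A function $m$ is an \textit{exact temporal modulus at $x$} if for each such $J$ we have $0<\limsup_{h\downarrow0}m_J(x,h)/m(h)<\infty$ almost surely. Define
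\begin{align*}
d_{x,h}(t)^2&=2\sum_{k}\frac{\phi_k(x)^2}{\lambda_k+h^{-2}}\big(1-\cos(t\sqrt{\lambda_k})\big),\\
\Psi_x(h)&=\int_0^\infty\sqrt{\log\frac1{\Leb\{t\in[0,1]:d_{x,h}(t)\leq\epsilon\}}}\;d\epsilon.
\end{align*}
\end{defn}

\begin{thm}[Temporal modulus]\label{thm:B}
For every free $x$, the function $\Psi_x+\ell$ is an exact temporal modulus at $x$. For each $J$ there are almost surely $c,C>0$ such that
\begin{equation}\label{twosided}
c\Psi_x(h)-C\ell(h)\leq m_J(x,h)\leq C\big(\Psi_x(h)+\ell(h)\big)
\end{equation}
for all small $h$. Furthermore $\Psi_x(h)=O(h^\delta\sqrt{\log(1/h)})$.
\end{thm}

Thus the correction to $h^\delta$ always lies between $\sqrt{\log\log(1/h)}$ and $\sqrt{\log(1/h)}$, and it does not depend on $\beta$, $f$, $\sigma$ or the initial data. Our last theorem shows that this whole range occurs. By a \textit{gauge} we mean a non-decreasing function $g:[1,\infty)\to[1,\infty)$ such that $g(1)=1$, $g(s)/\sqrt s$ is non-increasing and $\liminf_{s\to\infty}g(s)/\sqrt{\log s}>0$.

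\begin{exmp}\label{ex:gasket}
Let $N\geq3$, let $p_1,\ldots,p_N$ be the corners of a regular simplex in $\Rbb^{N-1}$ and let $\psi_i(x)=(x+p_i)/2$. The resulting fractal is the Sierpinski gasket with $N$ corners. Its standard harmonic structure has boundary form $\sum_{i<j}(g(p_i)-g(p_j))^2$ and weights $r_i=r=N/(N+2)$. We set
\[
\tau=N+2,\qquad q=\frac1N+\frac1{N-1},\qquad \alpha_N=\max\Big\{0,\frac12+\frac14\log_2q\Big\}.
\]
Then $r\tau=N$ and $\tau^{-\delta}=r$. Note that $\alpha_N<0.44$ for all $N$, and that $\alpha_N=0$ for $N\geq9$.
\end{exmp}

\begin{thm}[Sierpinski gaskets]\label{thm:C}
Let $F$ be the gasket with $N\geq3$ corners, with any boundary condition.
\begin{enumerate}
\item At every free vertex, $h^\delta\sqrt{\log\log(1/h)}$ is an exact temporal modulus.
\item There is $\gamma<\frac12$ such that for $\mu$-almost every $x$ and each $J$, almost surely $m_J(x,h)=O(h^\delta(\log(1/h))^\gamma)$.
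\item At every point of a dense $G_\delta$ set, $h^\delta\sqrt{\log(1/h)}$ is an exact temporal modulus.
\item If $g$ is a gauge with $g(s)/s^{\alpha_N}\to\infty$, then $h^\delta g(\log(1/h))$ is an exact temporal modulus at every point of a dense set. For $N\geq9$ this applies to every gauge.
\end{enumerate}
\end{thm}

\begin{rem}
The moduli are determined up to constant factors. We do not find the best $\gamma$ in (2), which appears to depend on approximate integer relations between the numbers $\sqrt{\lambda_k}$. Nor do we know whether every gauge occurs when $N\leq8$.
\end{rem}

\section{Existence and uniqueness of solution}\label{sec:exist}

The letters $c,C$ denote positive constants which may change from line to line. We first recall some facts from \cite[Chapters 1, 3 and 4]{Kig01}. For $\epsilon\in(0,1]$ let $\Lambda(\epsilon)$ be the set of words $w$ which satisfy $r_w\leq\epsilon$ and have no proper prefix with this property. Then $r_w>r_{\min}\epsilon$, where $r_{\min}=\min_ir_i$. The corresponding cells cover $F$ and meet only in their boundaries $\psi_w(F^0)$, and each of them meets a bounded number of the others. A fixed cell contains $\asymp\epsilon^{-d_H}$ of them as $\epsilon\downarrow0$. A continuous $g$ is in $\Dcal$ if and only if $g\circ\psi_w\in\Dcal$ for all $w\in\Lambda(\epsilon)$, and
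\begin{equation}\label{scaling}
\Ecal(g)=\sum_{w\in\Lambda(\epsilon)}r_w^{-1}\Ecal(g\circ\psi_w),\qquad
\|g\|^2=\sum_{w\in\Lambda(\epsilon)}r_w^{d_H}\|g\circ\psi_w\|^2.
\end{equation}
The $R$-diameter of $F_w$ is at most $Cr_w$. In particular the covering numbers of $([0,T]\times F,\rho)$ grow polynomially. We write $Hg$ for the harmonic function which agrees with $g$ on $F^0$.

\subsection{Spectral estimates}

\begin{lem}\label{lem:spec}
For $\Omega\geq1$, $g\in\Dcal$ and $x,y\in F$,
\begin{gather}
\|g\|_\infty^2\leq C\Omega^{-2\delta}\big(\Ecal(g)+\Omega^2\|g\|^2\big),\label{sob}\\
\sum_k\frac{\phi_k(x)^2}{\lambda_k+\Omega^2}\leq C\Omega^{-2\delta},\qquad
\sum_{\lambda_k>0}\frac{(\phi_k(x)-\phi_k(y))^2}{\lambda_k}\leq R(x,y).\label{upper}
\end{gather}
There is $L>1$ such that, for $x$ in a given compact set of free points and all large $\Omega$,
\begin{equation}\label{lower}
\sum_{\Omega/L\leq\sqrt{\lambda_k}\leq\Omega}\phi_k(x)^2\geq c\,\Omega^{2-2\delta}.
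\end{equation}
\end{lem}

\begin{proof}
Choose $w\in\Lambda(\Omega^{-2\delta})$ with $x\in F_w$. Comparing $g(x)$ with the mean of $g$ over $F_w$ gives
\begin{equation}\label{cellsob}
g(x)^2\leq C\big(\|g\circ\psi_w\|^2+\Ecal(g\circ\psi_w)\big).
\end{equation}
As $\delta d_H=1-\delta$, this and \eqref{scaling} prove \eqref{sob}. The first sum in \eqref{upper} is the supremum of $g(x)^2/(\Ecal(g)+\Omega^2\|g\|^2)$ over $\Dcal_b$, and the second is the supremum of $(g(x)-g(y))^2/\Ecal(g)$. This proves \eqref{upper}.

Now let $g$ be harmonic on each cell of $\Lambda(\Omega^{-2\delta})$, with value $1$ on $\psi_w(F^0)$ and value $0$ at the other boundary points of these cells. Then $g(x)=1$, and $g$ is supported in boundedly many cells, so $\Ecal(g)+\Omega^2\|g\|^2\leq C\Omega^{2\delta}$. For large $\Omega$ we have $g\in\Dcal_b$, and the first sum in \eqref{upper} is then at least $c\Omega^{-2\delta}$. By \eqref{upper} at $\Omega/A$ and at $A\Omega$, the terms with $\sqrt{\lambda_k}\notin[\Omega/A,A\Omega]$ contribute at most $C(A^{2\delta-2}+A^{-2\delta})\Omega^{-2\delta}$. Taking $A$ large gives \eqref{lower} with $L=A^2$.
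\end{proof}

\begin{lem}[Finite energy]\label{lem:energy}
If $v\in C([0,T];\Dcal_b)\cap C^1([0,T];\Hcal)$, then $|v(p)-v(p')|=o(\rho(p,p'))$ uniformly as $\rho(p,p')\to0$.
\end{lem}

\begin{proof}
The definition of $R$, and \eqref{sob} applied to $v(t)-v(s)$ with $\Omega=|t-s|^{-1}$, give
\[
|v(p)-v(p')|\leq C\rho(p,p')\sup_t\big(\Ecal(v(t))+\|\dot v(t)\|^2\big)^{1/2}\qquad\text{if }\rho(p,p')\leq1.
\]
By Dini's theorem the supremum tends to zero when $v$ is replaced by the tails of its eigenfunction expansion. Since $\delta<1$, it is therefore enough to show that each $\phi_k$ is $R$-Lipschitz. Let $g\in\Dcal$ have minimal energy subject to $g(x)=1$ and $g(y)=0$. Then
\[
\frac{\phi_k(x)-\phi_k(y)}{R(x,y)}=\Ecal(\phi_k,g)=\lambda_k\langle\phi_k,g-Hg\rangle+\Ecal(\phi_k,Hg),
\]
which is bounded in $x,y$ because $0\leq g\leq1$.
\end{proof}

\subsection{Solution to the SPDE}

As in \cite{HY20}, let $V(\lambda,\cdot)$ solve $\ddot V+2\beta\dot V+\lambda V=0$ on $[0,\infty)$ with $V(\lambda,0)=0$ and $\dot V(\lambda,0)=1$. Set $V(\lambda,t)=0$ for $t<0$, and let $G^x_t=\sum_kV(\lambda_k,t)\phi_k(x)\phi_k$. The energy $\dot V^2+\lambda V^2$ is at most $1$, so
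\[
|V(\lambda,t)-V(\lambda,s)|^2\leq\min\{|t-s|^2,4/\lambda\}\leq\frac{8}{\lambda+|t-s|^{-2}}.
\]
Hence \eqref{upper} gives, for $s,t\leq T$,
\begin{equation}\label{kernel}
\|G_t^x-G_s^y\|\leq C\rho((t,x),(s,y)).
\end{equation}

\begin{defn}\label{def:sol}
Let $u^{\rm in}(t)=(\dot V+2\beta V)(-\Delta_b,t)u_0+V(-\Delta_b,t)u_1$. A \textit{solution} to \eqref{SWE} is a continuous adapted random field $u$ such that for each $(t,x)$, almost surely,
\[
u(t,x)=u^{\rm in}(t,x)+\int_0^t\langle G^x_{t-s},f(u(s))\rangle\,ds+\int_0^t\langle\sigma(u(s))G^x_{t-s},dW(s)\rangle.
\]
\end{defn}

Let $k_0$ be the first index with $\lambda_{k_0}\geq2\beta^2+1$. For $k\geq k_0$ put $\omega_k=(\lambda_k-\beta^2)^{1/2}$, so that $\lambda_k/2\leq\omega_k^2\leq\lambda_k$ and $|\omega_k-\sqrt{\lambda_k}|\leq\beta$. Then $V(\lambda_k,t)=e^{-\beta t}\omega_k^{-1}\sin(\omega_kt^+)$. The kernel
\[
\Gamma^x_t=\sum_{k\geq k_0}\frac{\sin(\omega_kt^+)}{\omega_k}\phi_k(x)\phi_k
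\]
satisfies \eqref{kernel} for the same reason as $G$.

\begin{prop}[Solution to \eqref{SWE}]\label{prop:sol}
There is a unique solution $u$. Let $\varsigma_s=e^{\beta s}\sigma(u(s))$ and
\begin{equation}\label{Z}
Z(t,x)=\int_0^t\langle\varsigma_s\Gamma^x_{t-s},dW(s)\rangle.
\end{equation}
Then $Z$ has a continuous version, and almost surely, uniformly for $p=(t,x)$ and $p'$ in $[0,T]\times F$,
\begin{equation}\label{reduce}
u(p')-u(p)=e^{-\beta t}\big(Z(p')-Z(p)\big)+o(\rho(p,p')).
\end{equation}
\end{prop}

\begin{proof}
For a predictable field $Y$, a deterministic $g:[0,T]\to\Hcal$ and $m\geq2$, the Burkholder and Minkowski inequalities give
\[
\Big\|\int_0^T\langle Y(s)g(s),dW(s)\rangle\Big\|_{L^m(\Pbb)}^2\leq C\int_0^T\|g(s)\|^2\sup_y\|Y(s,y)\|^2_{L^m(\Pbb)}\,ds.
\]
The same bound holds for $\int_0^T\langle g(s),Y(s)\rangle ds$. The energy bound on $V$ and dominated convergence show that $u^{\rm in}$ satisfies the hypothesis of Lemma \ref{lem:energy}. As $\|G_t^x\|$ is bounded on $[0,T]\times F$, the right-hand side in Definition \ref{def:sol} is a contraction for the norm $\sup_{t\leq T,x}e^{-\alpha t}\|u(t,x)\|_{L^m(\Pbb)}$ when $\alpha$ is large. By \eqref{kernel} the fields in its range, and also $Z$, are $\rho$-Lipschitz in $L^m(\Pbb)$. For large $m$ they have continuous versions, by Kolmogorov's theorem for index sets with polynomial covering numbers \cite[Section 11.1]{LT91}. This gives existence. For uniqueness, stop two solutions when the supremum norm of either reaches a given level, and use the same bounds with Gronwall's lemma.

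The field $e^{\beta t}u-Z$ is $e^{\beta t}$ times the sum of $u^{\rm in}$, the drift term, and the modes $k<k_0$ of the stochastic integral. The drift term satisfies the hypothesis of Lemma \ref{lem:energy} for the same reason as $u^{\rm in}$. Each of the finitely many modes has a coefficient of the form $\int_0^tV(\lambda_k,t-s)dX_s=\int_0^t\dot V(\lambda_k,t-s)X_sds$ with $X$ a continuous martingale, and this is $C^1$ in $t$. So Lemma \ref{lem:energy} applies to $e^{\beta t}u-Z$, and \eqref{reduce} follows.
\end{proof}

\section{Comparison with additive noise}\label{sec:compare}

By \eqref{reduce} it suffices to prove our regularity results for $Z$ on $[0,T]$, where $T$ is arbitrary. Truncating $\varsigma$ at a level $\sigma_1$ does not change $Z$ on the event $\{\sup|\varsigma|\leq\sigma_1\}$, and the probability of this event tends to one as $\sigma_1\to\infty$. From now on we may therefore assume that $Z$ is given by \eqref{Z} for a predictable field $\varsigma$ with
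\[
0<\sigma_0\leq|\varsigma_s(x)|\leq\sigma_1,
\]
where $\sigma_0,\sigma_1$ are deterministic. We also fix $t_0\in(0,T-1)$. Constants may depend on $\sigma_0,\sigma_1,t_0$ and $T$. For deterministic $g:[0,T]\to\Hcal$ let $I(g)=\int_0^T\langle\varsigma_sg(s),dW(s)\rangle$. A superscript $0$, as in $I^0$ and $Z^0$, indicates the Gaussian case $\varsigma=1$.

We use three standard facts about a centred Gaussian process $X$ with $L^2$-distance $d$ and covering numbers $\mathcal N(\epsilon)$, see \cite[Chapters 3 and 11]{LT91}. These are Dudley's bound $\Ebb\sup_{d(s,t)\leq\epsilon}|X_s-X_t|\leq C\int_0^\epsilon\sqrt{\log\mathcal N(\eta)}\,d\eta$, Sudakov's bound $\Ebb\sup X\geq c\epsilon\sqrt{\log\mathcal N(\epsilon)}$, and the Sudakov--Fernique inequality, which says that $\Ebb\sup X$ is monotone in $d$.

The next lemma combines a convex comparison in the manner of Hajek \cite{Haj85} with the stochastic calculus proof of Gaussian concentration \cite{CIS76}.

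\begin{lem}\label{lem:compare}
Let $\Kcal$ be a countable set of piecewise continuous maps $g:[0,T]\to\Hcal$ with $\|g(s)\|\leq\kappa$ for all $s$, and suppose that $m=\Ebb\sup_\Kcal|I^0(g)|$ is finite. For $y>0$, each of the events
\[
\Big\{\sup_\Kcal|I(g)|>\sigma_1m+y\Big\},\qquad\Big\{\sup_\Kcal|I(g)|<\sigma_0m-y\Big\}
\]
has probability at most $\exp(-y^2/(2T\sigma_1^2\kappa^2))$.
\end{lem}

\begin{proof}
By monotone convergence we may take $\Kcal=\{g_1,\ldots,g_K\}$. Let $X$ be the martingale with coordinates $X^i_t=\int_0^t\langle\varsigma_sg_i(s),dW(s)\rangle$. Its covariation matrix has a density $\Sigma_s$, and $\sigma_0^2\Sigma^0_s\leq\Sigma_s\leq\sigma_1^2\Sigma^0_s$ as quadratic forms. The function $p(\xi)=\epsilon\log\sum_i2\cosh(\xi_i/\epsilon)$ is smooth and convex, and is within $\epsilon\log(2K)$ of $\max_i|\xi_i|$. For $j\in\{0,1\}$ let $U(s,\xi)=\Ebb\,p(\xi+\sigma_j(X^0_T-X^0_s))$. Like $p$, this function is convex in $\xi$ and satisfies $\sum_i|\partial_iU|\leq1$. It\^o's formula gives
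\[
p(X_T)=\Ebb\,p(\sigma_jX^0_T)+\int_0^T\nabla U\cdot dX_s+\frac12\int_0^T\tr\big((\Sigma_s-\sigma_j^2\Sigma_s^0)\nabla^2U\big)ds.
\]
The last term is non-positive if $j=1$ and non-negative if $j=0$. The stochastic integral has quadratic variation at most $T\sigma_1^2\kappa^2$. Apply the exponential martingale inequality and let $\epsilon\to0$.
\end{proof}

For a complex sequence $a=(a_k)_{k\geq k_0}$ with finite $\ell^2$-norm $|a|$, and for $t\leq T$, let
\[
g_{a,t}(s)=\mathbf 1_{\{s\leq t\}}\sum_{k\geq k_0}\operatorname{Im}\big(a_ke^{\ii\omega_k(t-s)}\big)\phi_k,\qquad I_t(a)=I(g_{a,t}).
\]
The integral of $\sin^2(\omega s+\theta)$ over an interval of length $l$ is at least $l/2-1/(2\omega)$. Hence
\begin{equation}\label{average}
\|g_{a,t}(s)\|\leq|a|,\qquad\int_{t-l}^t\|g_{a,t}(s)\|^2ds\geq\frac l4\sum_{\omega_k\geq2/l}|a_k|^2\quad(0<l\leq t).
\end{equation}

\begin{defn}
A family $a^1,\ldots,a^K$ is \textit{$(A,\Omega)$-admissible} if $|\sum_ic_ia^i|^2\leq A\sum_ic_i^2$ for all real $c_i$, and $\sum_{\omega_k\geq\Omega}|a_k^i|^2\geq1/A$ for each $i$.
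\end{defn}

\begin{prop}\label{prop:adm}
Let $a^1,\ldots,a^K$ be $(A,\Omega)$-admissible and let $t\in[t_0,T]$. The following hold with constants independent of $K$, $\Omega$, $t$ and the family.
\begin{enumerate}
\item If $\Omega\geq2/t_0$, then $\Pbb(\max_i|I_t(a^i)|\leq c\sqrt{\log K})\leq Ce^{-c\sqrt K}$.
\item For each $D>0$ there is $\eta>0$ such that $\Pbb(\max_i|I_t(a^i)|\leq\sqrt\eta)\leq e^{-DK}$ whenever $\Omega\geq2/\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may assume that $K$ is large. By \eqref{average} the variables $I^0_t(a^i)$ have variance at least $t_0/(4A)$, and their covariance matrix has operator norm at most $TA$. Each of them therefore has covariance greater than $t_0/(8A)$ with only boundedly many others. Among any $n=\lfloor\sqrt K\rfloor$ of them we can thus find $cn$ whose mutual $L^2$-distances are at least $c$. By Sudakov's bound their expected maximum is at least $c\sqrt{\log K}$.

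Take $n$ disjoint groups of $n$ indices. Apply Lemma \ref{lem:compare} to the kernels $g_{a,t}$ with $a=n^{-1}\sum_{j=1}^n\pm a^{i_j}$, where $i_j$ runs over the $j$th group and the signs are arbitrary. Here $m\geq c\sqrt{\log K}$ and $\kappa^2\leq A/n$. The supremum in the lemma is at most $\max_i|I_t(a^i)|$, so the choice $y=\sigma_0m/2$ proves (1).

For (2), define $X$ and $\Sigma$ as in the previous proof from the kernels $g_{a^i,t}$. Then $\Sigma_s$ has norm at most $A'=\sigma_1^2A$. Let $\eta<t_0$, put $\theta(s)=t-s+\eta$, and set
\[
Y_s=-\frac{|X_s|^2}{2A'\theta(s)}+\int_0^s\frac{\tr\Sigma_{s'}}{2A'\theta(s')}\,ds',\qquad s\leq t.
\]
The drift of $Y$ is $-|X|^2/(2A'\theta^2)$, and its quadratic variation has density at most $|X|^2/(A'\theta^2)$. Hence $\Ebb e^{Y_t}\leq1$. By Fubini's theorem and \eqref{average},
\[
\int_0^t\frac{\tr\Sigma_s}{\theta(s)}\,ds\geq\int_\eta^t\frac1{(l+\eta)^2}\int_{t-l}^t\tr\Sigma_s\,ds\,dl\geq\frac{K\sigma_0^2}{16A}\log\frac{t_0}\eta.
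\]
On the event in (2) we have $|X_t|^2\leq K\eta$, and so $Y_t\geq DK$ if $\eta$ is small enough. Markov's inequality finishes the proof.
\end{proof}

\section{Space-time moduli of continuity}\label{sec:moduli}

We now find admissible families among the increments of $Z$. This requires no information about how waves propagate on $F$.

\subsection{Spatial estimate}

We use an analogue of the Faber--Schauder system. Fix a function $e$ which vanishes on $F^0$, is harmonic on each cell $F_i$, and has $\Ecal(e)=1$. There are numbers $c_p$ with sum zero such that $\Ecal(e,g)=\sum_{p\in F^1}c_pg(p)$ for $g\in\Dcal$. For a word $w$ and a continuous $g$ let
\[
\partial_wg=r_w^{-1/2}\sum_{p\in F^1}c_pg(\psi_w(p)),\qquad a^w_k=\frac{\partial_w\phi_k}{\omega_k},\qquad\Omega_w=r_w^{-1/(2\delta)}.
\]
Then
\begin{equation}\label{osc}
|I_t(a^w)|=|\partial_wZ(t,\cdot)|\leq Cr_w^{-1/2}\osc_{F_w}Z(t,\cdot).
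\end{equation}

\begin{lem}\label{lem:space}
We have $|\sum_wc_wa^w|^2\leq2\sum_wc_w^2$ for finitely supported real $(c_w)$. There is $L'>1$ such that, for all sufficiently long $w$,
\[
\sum_{\Omega_w/L'\leq\sqrt{\lambda_k}\leq L'\Omega_w}|a_k^w|^2\geq\frac12.
\]
\end{lem}

\begin{proof}
Let $e_w=r_w^{1/2}e\circ\psi_w^{-1}$ on $F_w$ and $e_w=0$ elsewhere. Then $e_w\in\Dcal_\emptyset$ and $\partial_w\phi_k=\Ecal(e_w,\phi_k)=\lambda_k\langle e_w,\phi_k\rangle$. The $e_w$ are orthonormal for $\Ecal$, because $e_w$ is harmonic on $F_v$ whenever $v\neq w$ and $|v|\geq|w|$. With $g=\sum c_we_w$ we get $|\sum c_wa^w|^2\leq2\sum_k\lambda_k\langle g,\phi_k\rangle^2=2\sum c_w^2$.

Next, $\sum_k\lambda_k\langle e_w,\phi_k\rangle^2=1$. Since $\|e_w\|=\|e\|/\Omega_w$, the terms with $\sqrt{\lambda_k}<\Omega_w/L'$ contribute at most $(\|e\|/L')^2$. The terms with $\sqrt{\lambda_k}>L'\Omega_w$ equal $(\partial_w\phi_k)^2/\lambda_k$, so by \eqref{upper} they contribute at most $Cr_w^{-1}(L'\Omega_w)^{-2\delta}=C(L')^{-2\delta}$. It remains to take $L'$ large.
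\end{proof}

\subsection{Temporal estimate}

Let $a_k^{h,x}=(e^{\ii\omega_kh}-1)\phi_k(x)/\omega_k$. The difference between $Z(t+h,x)-Z(t,x)$ and $I_t(a^{h,x})$ is $\int_t^{t+h}\langle\varsigma_s\Gamma^x_{t+h-s},dW(s)\rangle$. By \eqref{kernel} its quadratic variation is at most $Ch^{1+2\delta}$, so for $t+h\leq T$,
\begin{equation}\label{remainder}
\Pbb\big(|Z(t+h,x)-Z(t,x)-I_t(a^{h,x})|>h^{\delta+1/4}\big)\leq2\exp(-ch^{-1/2}).
\end{equation}

\begin{lem}\label{lem:time}
There are $A,c>0$ such that, for $x$ in a given compact set of free points and all large $n$, the family $(2^{j\delta}a^{2^{-j},x})_{n<j\leq2n}$ is $(A,c2^n)$-admissible.
\end{lem}

\begin{proof}
By \eqref{upper}, the restriction of the $j$th sequence to $\{k:2^{l-1}<\omega_k\leq2^l\}$ has norm at most
\[
C2^{j\delta}\min\{2^{l-j},1\}2^{-l\delta}\leq C2^{-\delta|l-j|}.
\]
The first condition follows from Young's convolution inequality. For the second, use \eqref{lower} with $\Omega=2^j$ and the bound $|e^{\ii y}-1|\geq y/2$ for $y\in[0,1]$.
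\end{proof}

\subsection{Moduli of continuity}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Existence and uniqueness were shown in Proposition \ref{prop:sol}. We prove the other statements for $Z$. Apart from (1), it is enough to do so for $t\in[t_0,T-1]$, for a fixed cell $F_v$, and for $x$ in a fixed compact set of free points.

For (1), apply Lemma \ref{lem:compare} to a countable dense set of increments with $\rho(p,p')\leq2^{-n}$. By \eqref{kernel} and Dudley's bound, $\kappa\leq C2^{-n}$ and $m\leq C2^{-n}\sqrt n$. Take $y=2^{-n}\sqrt n$ and use the Borel--Cantelli lemma.

The upper bounds in (2) follow from (1). For the spatial lower bound consider the $a^w$ with $w\in\Lambda(2^{-n})$ extending $v$. They form an admissible family of size at least $c2^{nd_H}$, by Lemma \ref{lem:space}. We apply Proposition \ref{prop:adm}(1) at every time in a grid of mesh $2^{-n/\delta}$. The failure probabilities are summable over the grid and over $n$. By \eqref{osc}, almost surely for large $n$,
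\[
\max_w\osc_{F_w}Z(t,\cdot)\geq c\sqrt{n2^{-n}}
\]
at all grid times. By (1), passing to an arbitrary time costs only $O(2^{-n}\sqrt n)$. This proves the first estimate in (2).

For the second, consider the words $w\in\Lambda(r_{\min}^{-1}(L'2^{-n})^{2\delta})$ extending $v$. There are exponentially many in $n$, and they satisfy $c2^n\leq L'\Omega_w\leq2^n$. For $h\in[2^{-n-1},2^{-n}]$, Lemma \ref{lem:space} shows that the sequences
\[
\big((e^{\ii\omega_kh}-1)a_k^w\big)_k=r_w^{-1/2}\sum_{p\in F^1}c_pa^{h,\psi_w(p)}
\]
form an $(A,c2^n)$-admissible family, with $A$ independent of $n$ and $h$. Apply Proposition \ref{prop:adm}(1) and \eqref{remainder} on a grid of pairs $(t,h)$ of mesh $2^{-2n}$. Almost surely for large $n$ we obtain $\sup_{x\in F_v}|Z(t+h,x)-Z(t,x)|\geq c2^{-n\delta}\sqrt n$ on the grid. Leaving the grid costs $O(2^{-2n\delta}\sqrt n)$, so (2) is proved.

For the spatial part of (3), take a word of length $2n$ and a time in a grid of mesh $r_{\min}^{2n/\delta}$. There are at most $e^{Cn}$ such choices. The $a^w$, as $w$ runs over the prefixes of lengths $n+1,\ldots,2n$, form an admissible family with $\Omega\to\infty$. Apply Proposition \ref{prop:adm}(2) with $D=C+1$. Almost surely for large $n$, each choice has a prefix $w$ with $|\partial_wZ(t,\cdot)|>\sqrt\eta$. Passing to an arbitrary time changes this quantity by $O(r_{\min}^n\sqrt n)$. Thus for every $(t,x)$ there are arbitrarily small cells $F_w\ni x$ on which $Z(t,\cdot)$ oscillates by at least $cr_w^{1/2}$, as required.

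For the temporal part, take $(t,x)$ in a $2^{-2n}$-net for $\rho$, again of size at most $e^{Cn}$. Lemma \ref{lem:time}, Proposition \ref{prop:adm}(2) and \eqref{remainder} show that almost surely for large $n$,
\[
\max_{n<j\leq2n}2^{j\delta}|Z(t+2^{-j},x)-Z(t,x)|\geq\sqrt\eta/2
\]
on the net. Leaving the net costs $O(2^{2n(\delta-1)}\sqrt n)$, which proves (3).

Finally fix $(t,x)$. Using Proposition \ref{prop:adm}(1) in the last argument gives, almost surely for all large $n$,
\begin{equation}\label{block}
\max_{n<j\leq2n}2^{j\delta}|Z(t+2^{-j},x)-Z(t,x)|\geq c\sqrt{\log n}.
\end{equation}
This implies the lower bound in \eqref{LIL}. For the upper bound, apply Lemma \ref{lem:compare} to the increments $Z(t+h,x)-Z(t,x)$ with $h\leq2^{-n}$. Both $\kappa$ and, by Dudley's bound, $m$ are $O(2^{-n\delta})$. We take $y$ to be a large multiple of $2^{-n\delta}\sqrt{\log n}$.
\end{proof}

\section{Temporal modulus at a point}\label{sec:temporal}

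We compare the increments of $Z(\cdot,x)$ with a random Fourier series, as studied in \cite{MP81}.

\begin{defn}
Let $\nu$ be a finite measure on $[0,\infty)$, with total mass $|\nu|$. Let $X_\nu$ be the stationary centred Gaussian process with covariance $\int\cos(\omega t)\,\nu(d\omega)$, and put
\[
\Ssf(\nu)=\Ebb\sup_{0\leq t\leq1}|X_\nu(t)|,\qquad d_\nu(t)^2=\int|e^{\ii\omega t}-1|^2\nu(d\omega).
\]
\end{defn}

The Dudley--Fernique theorem, see \cite{MP81} or \cite[Section 13.1]{LT91}, states that with absolute constants
\begin{equation}\label{DF}
\Ssf(\nu)\asymp|\nu|^{1/2}+\int_0^\infty\sqrt{\log\frac1{\Leb\{t\in[0,1]:d_\nu(t)\leq\epsilon\}}}\;d\epsilon.
\end{equation}
Adding measures corresponds to adding independent processes, so $\Ssf$ is monotone and subadditive, and $\Ssf(c\nu)=\sqrt c\,\Ssf(\nu)$. Multiplying all frequencies by a factor greater than one cannot decrease $\Ssf$. If $\nu$ is purely atomic and supported in $[0,\Omega]$, then subadditivity and \eqref{DF} give respectively
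\begin{equation}\label{Sbounds}
\Ssf(\nu)\leq\sqrt2\sum_\omega\nu(\{\omega\})^{1/2},\qquad\Ssf(\nu)\leq C\sqrt{|\nu|\log(2+\Omega)}.
\end{equation}

Write $\dirac_\omega$ for the unit mass at $\omega$, and let
\[
\nu_{x,h}=\sum_k\frac{\phi_k(x)^2}{\lambda_k+h^{-2}}\,\dirac_{\sqrt{\lambda_k}},\qquad 0<h\leq1.
\]
Then $d_{\nu_{x,h}}=d_{x,h}$, and $|\nu_{x,h}|\leq Ch^{2\delta}$ by \eqref{upper}. Thus $\Ssf(\nu_{x,h})+h^\delta\asymp\Psi_x(h)+h^\delta$.

\begin{prop}\label{prop:mean}
Let $J\subseteq[0,T-1]$, and define $m_J^0(x,h)$ in the same way as $m_J(x,h)$ with $Z^0$ in place of $u$. Then for small $h$,
\[
\Ebb\,m_J^0(x,h)+h^\delta\asymp\Ssf(\nu_{x,h})+h^\delta.
\]
\end{prop}

\begin{proof}
Write $d=d_{x,h}$ and $X=X_{\nu_{x,h}}$. If we discard a fixed finite number of terms in the definition of $d(t)$, and replace $\sqrt{\lambda_k}$ by $\omega_k$ in the remaining cosines, then $d(t)$ changes by at most $Ch^\delta|t|$. We use this in both halves of the proof.

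For the upper bound let $Y(t,\eta)=Z^0(t+\eta h,x)-Z^0(t,x)$ on $J\times[0,1]$, and let $t<t'$. At a time $s\leq t$, the integrand of $Y(t',\eta)-Y(t,\eta)$ is $g_{a,t}(s)$ with $a_k=(e^{\ii\omega_k(t'-t)}-1)a_k^{\eta h,x}$. Its norm is at most $C(d(t'-t)+h^\delta(t'-t))$. At a time $s\in(t,t'+h]$ its norm is at most $C\min\{h,t'-t\}^\delta$ by \eqref{kernel}, and afterwards it vanishes. Since $2\delta\leq1$,
\[
(t'-t+h)\min\{h,t'-t\}^{2\delta}\leq Ch^{2\delta}(t'-t)^{2\delta}.
\]
Using \eqref{kernel} also for the variable $\eta$, we obtain
\[
\Ebb\big[(Y(t',\eta')-Y(t,\eta))^2\big]\leq C\big(d(t'-t)^2+h^{2\delta}|t'-t|^{2\delta}+h^{2\delta}|\eta'-\eta|^{2\delta}\big).
\]
We apply the Sudakov--Fernique inequality to $Y$ and a multiple of $X(t)+h^\delta\xi(t)+h^\delta\xi'(\eta)$, where $\xi,\xi'$ are fractional Brownian motions of index $\delta$ and the three processes are independent. As $Y(t,0)=0$, this gives $\Ebb\sup|Y|\leq C(\Ssf(\nu_{x,h})+h^\delta)$.

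For the lower bound fix $t_1<t_2$ in the interior of $J$. For $t\in[t_1,t_2]$ let $\bar Y(t)$ be the conditional expectation of $\int_0^1Y(t,\eta)d\eta$ given the noise up to time $t_1$. For small $h$, Jensen's inequality gives $\Ebb\sup|\bar Y|\leq\Ebb\,m^0_J(x,h)$. Moreover $\bar Y(t)=I^0_{t_1}(a(t))$, where
\[
a_k(t)=e^{\ii\omega_k(t-t_1)}\chi(h\omega_k)\frac{\phi_k(x)}{\omega_k},\qquad\chi(y)=\int_0^1(e^{\ii\eta y}-1)\,d\eta.
\]
We have $|\chi(y)|\geq c\min\{y,1\}$ for $y>0$, because $\chi(y)\sim\ii y/2$ at zero and $\operatorname{Re}\chi(y)=y^{-1}\sin y-1$. So \eqref{average} with $l=t_1$ gives
\[
d(t-t')^2\leq C\,\Ebb\big[(\bar Y(t)-\bar Y(t'))^2\big]+Ch^{2\delta}|t-t'|^2.
\]
Now compare $X$ with a multiple of $\bar Y(t)+h^\delta t\zeta$, where $\zeta$ is an independent standard Gaussian variable. We get $\Ebb\sup_{[t_1,t_2]}|X|\leq C(\Ebb\sup|\bar Y|+h^\delta)$. By stationarity the left-hand side is at least $c\,\Ssf(\nu_{x,h})$.
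\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Lemma \ref{lem:compare} to the increments of $Z(\cdot,x)$ in $J$ of length at most $h=2^{-n}$. Here $\kappa\leq Ch^\delta$, and we take $y$ to be a large multiple of $h^\delta\sqrt{\log n}$. Proposition \ref{prop:mean}, the Borel--Cantelli lemma and \eqref{reduce} give \eqref{twosided} for dyadic $h$. The general case follows since $m_J$ is monotone in $h$ and $\nu_{x,h}\leq\nu_{x,h'}\leq4\nu_{x,h}$ for $h\leq h'\leq2h$.

If $\Psi_x/\ell$ is unbounded near zero, then \eqref{twosided} shows that $\Psi_x+\ell$ is exact. Otherwise exactness follows from \eqref{twosided} and \eqref{LIL}. Finally, \eqref{upper} gives $d_{x,h}(t)\leq C\min\{h,t\}^\delta$ for $t\in[0,1]$, which implies the bound on $\Psi_x$.
\end{proof}

\section{Sierpinski gaskets}\label{sec:gasket}

For the rest of the paper $F$ is the gasket of Example \ref{ex:gasket}. An \textit{address} of $x$ is an infinite word $x_1x_2\ldots$ such that $x\in F_{x_1\ldots x_n}$ for all $n$. For $n\geq1$ put
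\[
\pi^x_n=N^{-n}\sum_{\lambda_k\leq\tau^n}\phi_k(x)^2\,\dirac_{\sqrt{\lambda_k}},\qquad S_n(x)=\Ssf(\pi^x_n).
\]
By \eqref{upper}, $|\pi_n^x|\leq C$. If we realise the processes $X_{\pi^x_n}$ as random series with the same Gaussian coefficients for all $x$, then \eqref{upper} and \eqref{Sbounds} give
\begin{equation}\label{Scont}
|S_n(x)-S_n(y)|\leq C\sqrt{nr^{-n}R(x,y)}.
\end{equation}

\begin{lem}\label{lem:criterion}
Let $x$ be free, let $g$ be a gauge and let $m(h)=h^\delta g(\log(1/h))$. If $S_n(x)=O(g(n))$, then $m_J(x,h)=O(m(h))$ almost surely. If in addition $\limsup_n(S_n(x)+\sqrt{\log n})/g(n)>0$, then $m$ is an exact temporal modulus at $x$.
\end{lem}

\begin{proof}
For $h=\tau^{-n/2}$ we have $h^{2\delta}=r^n$ and $\frac12r^n\pi_n^x\leq\nu_{x,h}\leq\tau\sum_{j\geq0}r^{n+j}\pi^x_{n+j}$. Hence
\[
cS_n(x)\leq h^{-\delta}\Ssf(\nu_{x,h})\leq C\sum_{j\geq0}r^{j/2}S_{n+j}(x).
\]
Since $g(as)\leq\sqrt a\,g(s)$ for $a\geq1$, the first claim follows from \eqref{twosided}. So does the second if $\sqrt{\log n}=o(g(n))$. Otherwise $g(2n)\leq C\sqrt{\log n}$ for infinitely many $n$, and we use \eqref{block} at an interior time of $J$.
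\end{proof}

\subsection{Localised eigenfunctions}

Let $\Lcal$ be the closed span in $\Hcal$ of the Neumann eigenfunctions (those for $b=F^0$) which vanish on $F^0$. Let $U_v\phi=N^{|v|/2}\phi\circ\psi_v^{-1}$ on $F_v$, extended by zero. By \eqref{scaling} the isometry $U_v$ takes such an eigenfunction to another one, and multiplies the eigenvalue by $\tau^{|v|}$. All of these are eigenfunctions of $\Delta_b$ for every $b$.

That symmetry produces elements of $\Lcal$ is an idea of Barlow and Kigami \cite{BK97}, see also \cite{Sab00}. We need a quantitative form of it. Let $\alt(w)$ be the largest number of disjoint pairs of adjacent unequal letters in the word $w$.

\begin{lem}\label{lem:decay}
If $g\in\Dcal$ is orthogonal to $\Lcal$, then for every word $w$,
\[
N^{-|w|}\|g\circ\psi_w\|^2\leq q^{\alt(w)}\|g\|^2,\qquad r^{-|w|}\Ecal(g\circ\psi_w)\leq q^{\alt(w)}\Ecal(g).
\]
\end{lem}

\begin{proof}
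Since $U_v\Lcal\subseteq\Lcal$, each $g\circ\psi_v$ is also orthogonal to $\Lcal$. For a single letter the claim follows from \eqref{scaling}, so by iteration we need only consider $w=ij$ with $i\neq j$.

The permutations $s$ of the corners act on $F$ and preserve $\mu$ and $\Ecal$. Let $\fix(s)$ be the number of corners fixed by $s$. In any unitary representation of the symmetric group,
\[
\Pi=\frac1{N!}\sum_s\big(1+(N-1)(\fix(s)-1)\big)s
\]
is the orthogonal projection onto the sum of the trivial and standard isotypic components. It acts as the identity on $\Rbb^{F^0}$. So $1-\Pi$ maps every Neumann eigenfunction into $\Lcal$, and it follows that $\Pi g=g$.

Regard $g$ as an element of the orthogonal sum, over $|v|=2$, of the spaces of functions on $F_v$. We give these either the $L^2$-norm or, modulo constants, the energy norm. In both cases the group acts unitarily. Let $E$ be the projection onto the summand $ij$. Then $EsE=0$ unless $s$ fixes both $i$ and $j$. There are $(N-2)!$ such $s$. Their coefficients in $\Pi$ are positive, and their mean number of fixed points is $3$. Therefore
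\[
\|E\Pi\|^2=\|E\Pi E\|\leq\frac{(N-2)!}{N!}(2N-1)=q.\qedhere
\]
\end{proof}

Let $P(z)=z(\tau-z)$, with inverse branches $\theta_\pm(y)=\frac12(\tau\pm\sqrt{\tau^2-4y})$. We use the following result of Fukushima and Shima \cite{FS92}. Up to a fixed normalising factor, every Dirichlet eigenvalue (that is, for $b=\emptyset$) has the form $\lim_m\tau^my_m$, where $y_{m_0}\in\{2,N+2,2N\}$ for some $m_0\geq1$ and $y_{m+1}=\theta_\pm(y_m)$ for $m\geq m_0$. The sequence $\tau^my_m$ is non-decreasing, and $y_m\geq2$ when $m=m_0$ and after each plus sign. It follows that there are at most $C2^n$ \textit{distinct} Dirichlet eigenvalues in $[0,\tau^n]$.

If $\Vcal$ is a closed subspace spanned by eigenfunctions of $\Delta_b$, define $\pi^x_n[\Vcal]$ in the same way as $\pi_n^x$ using an orthonormal eigenbasis of $\Vcal$. This is independent of the basis and additive over orthogonal sums. If $x=\psi_v(y)$ and $|v|=k\leq n$, then
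\begin{equation}\label{dilate}
\pi_n^x[U_v\Lcal]\ \text{ is the image of }\ \pi^y_{n-k}[\Lcal]\ \text{ under }\ \omega\mapsto\tau^{k/2}\omega.
\end{equation}
In particular this measure has at most $C2^{n-k}$ atoms.

\begin{prop}\label{prop:local}
Let $x$ have address $x_1x_2\ldots$, and let $A_j=\alt(x_{n-j+1}\ldots x_n)$ for $0\leq j\leq n$. Then
\begin{gather}
\big|\pi_n^x-\pi_n^x[U_{x_1\ldots x_{n-j}}\Lcal]\big|\leq Cq^{A_j},\label{mass}\\
S_n(x)\leq C\sum_{i=0}^j\sqrt{2^iq^{A_i}}+C\sqrt{nq^{A_j}}.\label{Sn}
\end{gather}
\end{prop}

\begin{proof}
Let $v=x_1\ldots x_{n-j}$, $w=x_1\ldots x_n$ and $\Vcal_j=U_v\Lcal$. The left-hand side of \eqref{mass} is the maximum of $N^{-n}g(x)^2$ over unit vectors $g\perp\Vcal_j$ in the span of $\{\phi_k:\lambda_k\leq\tau^n\}$. For such $g$ we have $g\circ\psi_v\perp\Lcal$. Hence \eqref{cellsob}, Lemma \ref{lem:decay} and \eqref{scaling} give
\[
g(x)^2\leq Cq^{A_j}\big(N^n\|g\|^2+r^n\Ecal(g)\big)\leq Cq^{A_j}N^n.
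\]
The spaces $\Vcal_j$ increase with $j$, so
\[
\pi_n^x=\pi_n^x[\Vcal_0]+\sum_{i=1}^j\pi_n^x[\Vcal_i\ominus\Vcal_{i-1}]+\pi_n^x[\Vcal_j^\perp].
\]
For $0\leq i\leq j$ the $i$th term has at most $C2^i$ atoms. Its mass is at most $Cq^{A_i}$, by \eqref{mass} and $A_{i-1}\geq A_i-1$. Apply the first bound in \eqref{Sbounds} to these terms and the second to the last term.
\end{proof}

\subsection{Spectral decimation}

Proposition \ref{prop:local} gives no decay along a run of equal letters, and for this we need exact formulae. The method is that of \cite{FS92}; related product formulae appear in \cite{DRS09,IPRRS10}.

Let $\Pi_{\lambda'}$ be the projection onto the Dirichlet eigenspace with eigenvalue $\lambda'$. For $\lambda\leq0$ and $\xi\in\Rbb^{F^0}$, the minimum of $\Ecal(g)-\lambda\|g\|^2$ subject to $g|_{F^0}=\xi$ is
\begin{equation}\label{DtN}
\Qcal^\lambda(\xi)=\Ecal(H\xi)-\lambda\|H\xi\|^2-\lambda^2\sum_{\lambda'}\frac{\|\Pi_{\lambda'}H\xi\|^2}{\lambda'-\lambda},
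\end{equation}
as one sees by expanding $g-H\xi$ in Dirichlet eigenfunctions. This extends meromorphically in $\lambda$. Define discrete forms on $F^0$ and $F^k$ by
\[
Q_0^z(\xi)=\sum_{i<j}(\xi_i-\xi_j)^2-\frac z2\sum_i\xi_i^2,\qquad Q_k^z(\xi)=\sum_{|w|=k}Q_0^z(\xi\circ\psi_w).
\]

\begin{lem}\label{lem:dec}
There is an entire function $z$, real on $\Rbb$, with $z(0)=0$, $z'(0)=2/N$ and $z(\tau\lambda)=P(z(\lambda))$, such that $\Qcal^\lambda=\kappa(\lambda)Q_0^{z(\lambda)}$. Here, writing $z_i=z(\tau^{-i}\lambda)$,
\[
\kappa(\lambda)=\frac{4\lambda B(\lambda)}{z_0(2N-z_0)},\qquad B(\lambda)=\prod_{i\geq1}\frac{N-z_i}N,\qquad z'(\lambda)=\frac2N\prod_{i\geq1}\frac{\tau-2z_i}\tau.
\]
\end{lem}

\begin{proof}
By permutation symmetry $\Qcal^\lambda=\kappa(\lambda)Q_0^{z(\lambda)}$ near $\lambda=0$, for analytic $\kappa,z$ with $\kappa(0)=1$ and $z(0)=0$. Taking $\xi$ constant gives $z'(0)=2/N$.

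For $z<0$ we minimise $Q_1^z$ over extensions of $\xi$ to $F^1$. The value of the minimiser at $(p_i+p_j)/2$ is $2/(2-z)$ if $\xi\equiv1$, and is $(\xi_i+\xi_j)/(\tau-z)$ if $\sum_i\xi_i=0$. Substituting, and using $2N-P(z)=(2-z)(N-z)$, we find that the minimum is
\[
\frac{2N-z}{(2-z)(\tau-z)}\,Q_0^{P(z)}(\xi).
\]
On the other hand, \eqref{scaling} shows that $\Qcal^{\tau\lambda}(\xi)$ is the minimum of $r^{-1}\kappa(\lambda)Q_1^{z(\lambda)}$ over these extensions. Therefore
\[
z(\tau\lambda)=P(z_0),\qquad\kappa(\tau\lambda)=\frac{\kappa(\lambda)(2N-z_0)}{r(2-z_0)(\tau-z_0)}.
\]
The first equation extends $z$ to an entire function, and differentiating it gives the product for $z'$. The stated formula for $\kappa$ satisfies the second equation and tends to $1$ at the origin, and these properties determine $\kappa$.
\end{proof}

For $y\in[0,\tau]$ put $s=\sqrt{\tau^2-4y}\in[\sqrt{N^2-4},\tau]$. Then $\theta_\pm(y)\in[0,\tau]$ and
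\begin{equation}\label{branches}
\tau-2\theta_\pm(y)=\mp s,\qquad N-\theta_\pm(y)=\tfrac12(N-2\mp s).
\end{equation}

\subsection{Vertices}

Teplyaev \cite{Tep98} showed that the spectral measures of the infinite planar gasket with Neumann boundary condition are atomic. We need a stronger property, namely that the square roots of the atoms are summable uniformly over scales.

\begin{lem}\label{lem:transfer}
Let $\vartheta=0.99$ and $y\in(0,2N)$. If $\lambda>0$ and $z(\lambda)=y$, then $B(\lambda)z'(\lambda)\neq0$. For all integers $n$,
\[
\sum_{0<\lambda\leq\tau^n,\ z(\lambda)=y}|\lambda B(\lambda)z'(\lambda)|^{-1/2}\leq C_y\,\vartheta^nN^{n/2},
\]
and the sum is empty for $n\leq-C_y$.
\end{lem}

\begin{proof}
If $z_0=y$ then $z_i\in(0,\tau)\subseteq(0,2N)$ for all $i\geq1$. As $P(N)=2N$ and $P(\tau/2)>2N$, none of these $z_i$ equals $N$ or $\tau/2$. This gives the first claim.

Consider the positive operator
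\[
\Tcal g(y)=\sum_{P(z)=y}\frac{g(z)}{|(N-z)(\tau-2z)|^{1/2}}.
\]
We claim that $\Tcal^j1\leq C\vartheta^j$ on $[0,\tau]$. By \eqref{branches},
\[
\Tcal1(y)=\sqrt{\frac2{s(s+N-2)}}+\sqrt{\frac2{s(s-N+2)}}.
\]
For $N\geq4$ this is largest when $N=4$ and $s=\sqrt{12}$, where it is less than $0.96$. For $N=3$ we take $g(y)=(7-y)^{-1/2}$ and find, for $s\in[\sqrt5,5]$,
\[
\frac{\Tcal g(y)}{g(y)}=\sqrt{\frac{s^2+3}{s(s+1)(9+s)}}+\sqrt{\frac{s^2+3}{s(s-1)(9-s)}}\leq\frac1{\sqrt{10}}+\frac23<\vartheta.
\]
Indeed, the bound on the first term amounts to $s^3+9s\geq30$. The bound on the second amounts to $-4s^3+31s^2-36s-27\geq0$. This cubic is negative at $0$ and positive at $\sqrt5$ and $5$, so its three roots lie in $(-\infty,0)$, $(0,\sqrt5)$ and $(5,\infty)$. The claim follows. One more application of $\Tcal$ gives $\Tcal^j1(y)\leq C_y\vartheta^j$ for each $y\in(0,2N)$.

Choose $\lambda_*>0$ so small that $B>0$, $z'>0$ and $z<y$ on $[0,\tau\lambda_*]$. Each positive solution of $z(\lambda)=y$ lies in $(\tau^j\lambda_*,\tau^{j+1}\lambda_*]$ for some $j\geq1$, and within that interval it is determined by $z_j\in P^{-j}(y)$. The products in Lemma \ref{lem:dec} give
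\[
|\lambda B(\lambda)z'(\lambda)|^{-1}\leq CN^j\prod_{i=1}^j|(N-z_i)(\tau-2z_i)|^{-1}.
\]
So this interval contributes at most $CN^{j/2}\Tcal^j1(y)$. We sum over $j$, noting that $\vartheta\sqrt N>1$.
\end{proof}

\begin{prop}\label{prop:vertex}
If $x$ is a free vertex, then $\sup_nS_n(x)<\infty$.
\end{prop}

\begin{proof}
Let $x\in F^k$. For $\lambda<0$, minimising within each cell of level $k$ gives
\[
\sum_l\frac{\phi_l(x)^2}{\lambda_l-\tau^k\lambda}=\sup_{g\in\Dcal_b}\frac{g(x)^2}{\Ecal(g)-\tau^k\lambda\|g\|^2}=\frac{r^k}{\kappa(\lambda)}\sup_\xi\frac{\xi(x)^2}{Q_k^{z(\lambda)}(\xi)},
\]
where $\xi\in\Rbb^{F^k}$ vanishes on $F^0\setminus b$. Since $0\leq\sum_{i<j}(\xi_i-\xi_j)^2\leq N\sum_i\xi_i^2$, diagonalisation expresses the last supremum as a finite sum $\sum_yc_y/(y-z(\lambda))$ with $y\in[0,2N]$. Hence, as meromorphic functions,
\begin{equation}\label{green}
\sum_l\frac{\phi_l(x)^2}{\lambda_l-\tau^k\lambda}=\frac{\Theta(z(\lambda))}{\lambda B(\lambda)},
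\end{equation}
where $\Theta$ is rational, its finite poles are simple and lie in $(0,2N)$, and $\Theta(z)=O(|z|)$ at infinity. By \eqref{Sbounds} it suffices to show that the square roots of the absolute residues of \eqref{green} in $(0,\tau^n]$ have sum $O(N^{n/2})$.

If $z(\lambda)$ is a pole of $\Theta$, the absolute residue at $\lambda$ is at most $C|\lambda B(\lambda)z'(\lambda)|^{-1}$. These poles are dealt with by Lemma \ref{lem:transfer}.

The other positive poles are zeros of $B$, so $z_m=N$ for some $m\geq1$. Then $z_{m-1}=2N$ and $z_{m-i}\leq-6\tau^{i-2}$ for $2\leq i\leq m$. With $\lambda'=\tau^{-m}\lambda$, the zero is simple and the absolute residue is
\[
\frac{N^m|\Theta(z_0)|}{\prod_{i=1}^{m-1}|N-z_i|}\cdot\frac1{|\lambda'B(\lambda')z'(\lambda')|}.
\]
Now $|\Theta(z_0)|\leq C|z_0|=2NC\prod_{i=1}^{m-1}|\tau-z_i|$, and $\prod_{i=1}^{m-1}|\tau-z_i|/|N-z_i|$ is bounded because the $|z_{m-i}|$ grow geometrically. So the first factor is at most $CN^m$. By Lemma \ref{lem:transfer} with $y=N$, these poles contribute at most
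\[
C\sum_{1\leq m\leq n+C}N^{m/2}\,\vartheta^{n-m}N^{(n-m)/2}\leq CN^{n/2}.\qedhere
\]
\end{proof}

\subsection{Points close to a vertex}

An eigenfunction may vanish at a vertex and still carry a current through it, in which case it is seen at nearby points. We show that such eigenfunctions spread their mass over many frequencies. This is a finite counterpart of the singular continuous component in \cite{Qui09}.

\begin{prop}\label{prop:rough}
There is $c_0>0$ such that for each large $j$ there is a point $y^{(j)}\in F$ with
\[
S_{|v|+j}(\psi_v(y^{(j)}))\geq c_0\sqrt j\qquad\text{for every word }v.
\]
\end{prop}

\begin{proof}
We first construct the eigenfunctions. Let $\xi=\mathbf 1_{p_1}-\mathbf 1_{p_2}$, so that $\Qcal^\lambda(\xi)=4\lambda B(\lambda)/z(\lambda)$. Let $\lambda>0$ be a simple zero of $z$ with $B(\lambda)\neq0$. Comparing residues with \eqref{DtN} shows that
\[
\phi_\lambda=\frac{\Pi_\lambda H\xi}{\|\Pi_\lambda H\xi\|}\quad\text{is well defined, and}\quad a_\lambda^2:=\frac{\lambda^2}4\|\Pi_\lambda H\xi\|^2=\frac{\lambda B(\lambda)}{z'(\lambda)}.
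\]
Take $a_\lambda>0$. For $g\in\Dcal$ we have
\begin{equation}\label{flux}
\Ecal(\phi_\lambda,g)-\lambda\langle\phi_\lambda,g\rangle=a_\lambda\big(g(p_2)-g(p_1)\big).
\end{equation}
Indeed, the left-hand side depends only on $g|_{F^0}$ and is odd under the exchange of $p_1$ and $p_2$, and the choice $g=H\xi$ identifies the constant.

Write $p_{ij}=(p_i+p_j)/2$. Using fixed similitudes, place copies of $\phi_\lambda$ on $F_1,F_2,F_3$ so that $(p_1,p_2)$ is sent to $(p_{12},p_{13})$, $(p_{23},p_{12})$ and $(p_{13},p_{23})$ respectively, and extend by zero. The three boundary terms from \eqref{flux} cancel. We obtain an eigenfunction $\tilde\phi_\lambda\in\Lcal$ with eigenvalue $\tau\lambda$ and norm at most one.

Suppose that $m\geq1$ and that $\lambda'=\tau^{-m}\lambda$ is at most half the first Dirichlet eigenvalue. The function $\chi=\phi_\lambda\circ\psi_1^m$ satisfies $\chi=H\chi+\lambda'(-\Delta_\emptyset)^{-1}\chi$, so $\|\chi\|\leq2\|H\chi\|$. In \eqref{flux} take $g=(H\mathbf 1_{p_1})\circ\psi_1^{-m}$, extended by zero. This gives
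\begin{equation}\label{value}
a_\lambda=r^{-m}\big|\Ecal(H\chi,H\mathbf 1_{p_1})-\lambda'\langle\chi,H\mathbf 1_{p_1}\rangle\big|\leq Cr^{-m}\max_i|\phi_\lambda(\psi_1^m(p_i))|.
\end{equation}

Next we choose the zeros. The map $\theta_-$ contracts $[0,\tau]$ towards $0$. Using the local inverse of $z$ at $0$ and a large $l$, define $\zeta(y)=\tau^lz^{-1}(\theta_-^l(y))$ on $[0,\tau]$. Then $z\circ\zeta$ is the identity, and $\zeta'$, $z'\circ\zeta$ and $B\circ\zeta$ are continuous and positive; for the last of these note that $\theta_-<N$. For $\epsilon\in\{+,-\}^j$ put $y_0=0$, $y_i=\theta_{\epsilon_i}(y_{i-1})$ and
\[
\lambda_\epsilon=\tau^j\zeta(y_j),\qquad\mathsf p(\epsilon)=\prod_{i=1}^j\frac{N-y_i}{\tau-2y_i}.
\]
Then $z(\tau^{-i}\lambda_\epsilon)=y_i$ for $0\leq i\leq j$, so the $\lambda_\epsilon$ are distinct zeros of $z$. By \eqref{branches} the two possible values of each factor in $\mathsf p$ are $\frac12\mp\frac{N-2}{2s}$. Thus $\mathsf p$ is a probability measure, and under it each sign, given the preceding ones, has probability in $[\eta,1-\eta]$ for some $\eta=\eta(N)>0$.

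If $\epsilon_j=+$ then $\lambda_\epsilon\asymp\tau^j$, and Lemma \ref{lem:dec} gives $a_{\lambda_\epsilon}^2\asymp\tau^jr^{-j}\mathsf p(\epsilon)$. Fix $m_1$ large and take $m=j+m_1$, so that \eqref{value} applies and $\tau\lambda_\epsilon\leq\tau^m$. We get $\max_i\phi_{\lambda_\epsilon}(\psi_1^m(p_i))^2\geq cN^j\mathsf p(\epsilon)$. Choosing the most likely maximising index $i$, we find a point $y\in F_1$ and a set $E$ with $\mathsf p(E)\geq\eta/N$ such that $\tilde\phi_{\lambda_\epsilon}(y)^2\geq cN^j\mathsf p(\epsilon)$ for $\epsilon\in E$. By \eqref{dilate},
\[
\pi^{\psi_v(y)}_{|v|+m}\geq c\nu,\qquad\text{where $\nu$ is the law of $(\tau^{|v|+1}\lambda_\epsilon)^{1/2}$ under $\mathsf p(\,\cdot\mid E)$.}
\]

It remains to bound $\Ssf(\nu)$ from below. Let $l=\lfloor j/4\rfloor$. Two independent samples $\epsilon,\epsilon'$ agree in their last $l$ signs with probability at most $C(1-\eta)^l$. If they do not agree, then $|y_j-y_j'|\geq\tau^{-l}$, because the ranges of $\theta_\pm$ on $[0,\tau]$ are more than $1$ apart and $|P'|\leq\tau$ there. In that case their frequencies differ by at least $c\tau^{j/4}$. Hence the Fourier transform of $\nu$ satisfies
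\[
\int_0^1|\hat\nu(t)|^2dt\leq\iint\min\Big\{1,\frac2{|\omega-\omega'|}\Big\}\nu(d\omega)\nu(d\omega')\leq Ce^{-cj}.
\]
If $d_\nu(t)\leq1$ then $|\hat\nu(t)|\geq\frac12$, so these $t\in[0,1]$ have measure at most $Ce^{-cj}$. Now \eqref{DF} gives $\Ssf(\nu)\geq c\sqrt j$. Renaming $m$ as $j$ completes the proof.
\end{proof}

\subsection{The range of moduli}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In each case we verify the hypotheses of Lemma \ref{lem:criterion}. Part (1) follows from Proposition \ref{prop:vertex} with the gauge $g(s)=\sqrt{1+\log s}$.

For (2), recall that $\mu$ is the law of a point whose address has independent uniform letters. The number $Y$ of adjacent unequal pairs among $j$ consecutive letters is binomial with parameters $j-1$ and $1-1/N$. Hence $\Ebb\,10^{-Y}\leq0.4^{j-1}$, and $Y\leq j/20$ has probability at most $C\,0.45^j$. For $j=\lceil0.9\log_2n\rceil$ this is $O(n^{-1.03})$. At least half of the unequal pairs can be chosen disjoint. So for $\mu$-almost every $x$ we have $A_j\geq j/40$ in Proposition \ref{prop:local} for all large $n$. By \eqref{Sn},
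\[
S_n(x)\leq Cn^{0.45}+C\sqrt{nq^{j/40}}\leq Cn^\gamma
\]
for some $\gamma\in(0,\frac12)$.

For (3), the set $\bigcup_{n\geq m}\{x:S_n(x)>\frac12c_0\sqrt n\}$ is open by \eqref{Scont}. It meets every cell $F_v$, by Proposition \ref{prop:rough} with $j$ large. By Baire's theorem the free points in the intersection of these sets form a dense $G_\delta$ set. The bound $S_n\leq C\sqrt n$ holds everywhere by \eqref{Sbounds}.

For (4) we insert a rough block into an alternating address, and move it to the right until its effect has the desired size. For a finite word $w$ let $x(w)$ be the point with address $w1212\ldots$. Suppose that every subword of $x_1\ldots x_n$ of length $i$ has $\alt\geq(i-D)/2-1$, for each $i$. Then \eqref{Sn} with $j=\lceil\log_2n\rceil$ gives
\begin{equation}\label{tame}
S_n(x)\leq C_Dn^{\alpha_N},
\end{equation}
where we have used that $2\sqrt q\neq1$. In particular $S_n(x(w))=o(g(n))$.

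Let $c_1=c_0/4$. Start from an arbitrary word, and choose $A>c_1$ so large that it is \textit{good}, meaning that $S_n(x(w))<Ag(n)$ for all $n\geq1$. We claim that any good word $w$ has good proper extensions $\tilde w$, with $x(\tilde w)$ arbitrarily close to $x(w)$, such that
\begin{equation}\label{peak}
S_n(x(\tilde w))>\tfrac14c_1g(n)\qquad\text{for some }n\geq|w|.
\end{equation}

Take $j\geq|w|$ large, and let $w'$ consist of the first $2j$ letters of an address of $y^{(j)}$. For $l\geq l_0:=|w|+2j$ put
\[
x^l=x\big(w(12)^lw'\big),\qquad T_l=\sup_{n\geq2l}\frac{S_n(x^l)}{g(n)}.
\]
By \eqref{tame} with $D=l_0$, we have $T_l\to0$ as $l\to\infty$. On the other hand, let $v=w(12)^{l_0}$ and $n=|v|+j\leq8j$. Proposition \ref{prop:rough} and \eqref{Scont} give
\[
S_n(x^{l_0})\geq c_0\sqrt j-C\sqrt{nr^j}\geq c_1\sqrt n\geq c_1g(n),
\]
so $T_{l_0}\geq c_1$.

We now show that $T_l$ cannot fall abruptly. We have $x^l=\psi_w(y)$ and $x^{l+1}=\psi_{w12}(y)$ for the same point $y$. By \eqref{dilate}, the measure $\pi_{n+2}^{x^{l+1}}[U_{w12}\Lcal]$ is obtained from $\pi_n^{x^l}[U_w\Lcal]$ by multiplying the frequencies by $\tau$. For $n\geq2l$, the letters of $x^l$ in positions $|w|+1,\ldots,n$ have $\alt\geq(n-l_0)/2-1\geq n/4-1$. So \eqref{mass} and \eqref{Sbounds} give
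\[
S_{n+2}(x^{l+1})\geq\Ssf\big(\pi_n^{x^l}[U_w\Lcal]\big)\geq S_n(x^l)-C\sqrt{nq^{n/4}}\geq S_n(x^l)-C.
\]
As $g(n+2)\leq2g(n)$, it follows that $T_{l+1}\geq\frac12T_l-C/g(2l_0)$, with $C$ independent of $j$ and $l$. Let $l$ be the first index with $T_l<c_1$. If $j$ is large then $T_l>c_1/4$, so $\tilde w=w(12)^lw'$ satisfies \eqref{peak}.

To see that $\tilde w$ is good, note first that $T_l<c_1<A$ takes care of $n\geq2l$. For $n<2l$ the first $n$ letters of $x^l$ are those of $x(w)$, so \eqref{tame} holds with $D=|w|$. This takes care of $n_*\leq n<2l$, where $n_*$ does not depend on $j$. The finitely many $n<n_*$ are covered by continuity, since $x^l\to x(w)$ as $j\to\infty$. The claim is proved.

Apply the claim repeatedly, each time moving the point so little that the earlier strict inequalities \eqref{peak} are preserved. The words increase to an address of a point $x$ in the cell from which we started. This address is not eventually constant, so $x$ is free. By continuity $S_n(x)\leq Ag(n)$ for all $n$, and $S_n(x)\geq\frac14c_1g(n)$ for infinitely many $n$. Lemma \ref{lem:criterion} now gives (4).
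\end{proof}

\end{document}
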